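\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The minimum degree of graphs with no immersion\\ of a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The immersion analogue of Hadwiger's Conjecture says that every graph of chromatic number $t$ immerses $K_t$. Botler, Jim\'enez, Lintzmayer, Pastine, Quiroz and Sambinelli conjectured that such a graph at least immerses $K_{\ell,t-\ell}$ for each $\ell$, and verified this for $\ell\le 2$.

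We prove their conjecture for $\ell=3$, and for every $\ell$ once $t\ge 10^5\ell$. In both cases minimum degree $t-1$ is enough. More generally, minimum degree $t-1$ forces an immersion of every $t$-vertex graph with at most $t^2/10^5$ edges. Here the degree is best possible, and the number of edges is best possible up to the constant factor.
\end{abstract}

\section{Introduction}
\label{sec-intro}

All graphs in this paper are finite and simple. Hadwiger conjectured that chromatic number $t$ forces a $K_t$ minor. Woodall and Seymour (see \cite{Woodall}) proposed the weaker statement in which $K_t$ is replaced by a complete bipartite graph on $t$ vertices. This is known to hold when one side is much larger than the other.

\begin{theorem}[Kostochka \cite{Kostochka}]
There is a constant $C$ such that, for $\ell\ge2$ and $b>C(\ell\log\ell)^3$, every graph of chromatic number $\ell+b$ has a $K_{\ell,b}$ minor.
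\end{theorem}

Norin and Turcotte \cite{NT} later studied the graphs $H$ for which minimum degree $|V(H)|-1$ already forces an $H$ minor.

Our subject is the corresponding pair of questions for immersions. An \emph{immersion} of $H$ in $G$ consists of an injection $\phi:V(H)\to V(G)$ and pairwise edge-disjoint paths of $G$, one from $\phi(u)$ to $\phi(v)$ for each $uv\in E(H)$. When one exists we say that $G$ \emph{immerses} $H$. The vertices $\phi(v)$ are the \emph{terminals}. The paths may pass through terminals, so this is the notion often called weak immersion. If $V(H)\subseteq V(G)$ and $\phi$ is the identity, the immersion is \emph{rooted}. We write $d_G(X)$ for the number of edges with exactly one end in $X$, and $e_G(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The subscript is omitted when the graph is $G$.

Lescure and Meyniel \cite{LM}, in a stronger form, and Abu-Khzam and Langston \cite{AL} conjectured that every graph of chromatic number $t$ immerses $K_t$. For $t\le7$ this holds because minimum degree $t-1$ suffices \cite{LM,DKMO}. For $t\ge8$ that degree does not suffice, by examples which originate with Seymour \cite{DDFMMS,CH}. A linear bound on the degree was found in \cite{DDFMMS}, improved in \cite{DY}, and then improved to the following.

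\begin{theorem}[Gauthier, Le and Wollan \cite{GLW}]
\label{glw}
Every graph of minimum degree at least $7s+7$ immerses $K_s$.
\end{theorem}

Theorems of this kind lose a constant factor in the number of terminals. The immersion form of the problem of Woodall and Seymour keeps all $t$ terminals and gives up some of the edges instead.

\begin{conjecture}[Botler, Jim\'enez, Lintzmayer, Pastine, Quiroz and Sambinelli \cite{BJLPQS}]
\label{conj}
If $1\le \ell<t$, then every graph of chromatic number at least $t$ immerses $K_{\ell,t-\ell}$.
\end{conjecture}

The conjecture was verified in \cite{BJLPQS} for $\ell\le2$. It also holds for graphs of independence number two. For these graphs Dahlke \cite{Dahlke} has recently obtained an immersion of $K_t$ itself, and Deng and Wu \cite{DW} a strong one. For general graphs we know of no earlier result with $3\le\ell\le t/2$ and $t\ge 8$. Our first theorem settles the case $\ell=3$.

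\begin{theorem}
\label{k3b}
For every $b\ge1$, every graph of minimum degree at least $b+2$ immerses $K_{3,b}$.
\end{theorem}

Our main result covers a linear range of $\ell$, and it is not restricted to bipartite graphs.

\begin{theorem}
\label{main}
Let $H$ be a graph with $t$ vertices and at most $t^2/10^5$ edges. Then every graph of minimum degree at least $t-1$ immerses $H$.
\end{theorem}

The graph $K_{t-1}$ shows that the degree cannot be lowered for any $H$. So Theorem \ref{main} gives the exact minimum degree that forces each of these graphs, some of which have linearly many vertices of degree $t-1$. The examples in \cite{DDFMMS,CH} show that the constant $10^{-5}$, which we have not optimized, cannot be raised to $1/2$.

A graph of chromatic number at least $t$ has a subgraph of minimum degree at least $t-1$. Hence Conjecture \ref{conj} holds for $\ell=3$, and for every $\ell$ when $t\ge10^5\ell$. We do not prove the whole conjecture: the cases with $\ell\ge4$ and $2\ell\le t<10^5\ell$ are not settled here.

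Our approach has features in common with the description by DeVos and Malekian \cite{DM} of the graphs with no $K_{3,3}$ immersion (see also Dvo\v{r}\'ak and Hru\v{s}ka \cite{DH}). They assemble an immersion from rooted pieces on the two sides of a small edge-cut, and they keep track of what can go wrong by means of nested families of cuts. Like them, we use rooted immersions and small cuts, though none of their theorems. For Theorem \ref{k3b} we carry a rooted statement along nested sets that grow one vertex at a time. For Theorem \ref{main} we take nested cuts whose permitted sizes double. Behind the innermost cut, Theorem \ref{glw} supplies a clique immersion, which plays the part of the rooted wheel in \cite{DM}. We then place the terminals so that the other piece, a system of paths from the terminals to the clique, must exist. The delicate point is that a terminal may have no edge to spare. Theorem \ref{glw} is the only substantial result that we use without proof.

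Section \ref{sec-k3b} contains the proof of Theorem \ref{k3b}. Section \ref{sec-rooted} deals with rooted immersions in the presence of a clique, and Section \ref{sec-sparse} applies this to prove Theorem \ref{main}.

\section{Forbidding $K_{3,b}$}
\label{sec-k3b}

In this section we use the maximum adjacency orderings of Nagamochi and Ibaraki \cite{NI}. The exchange in the last case of Lemma \ref{tripods} is in the spirit of Mader's argument \cite{Mader} for finding two vertices joined by many paths.

Fix $b\ge1$ and an $n$-vertex graph $G$ of minimum degree at least $b+2$. Write $[i]=\{1,\ldots,i\}$. Name the vertices $1,\ldots,n$ in turn, always choosing as $i$ an unnamed vertex with the most neighbours in $[i-1]$. For $j\in[b]$, let $p_j(v)$ be the $j$th smallest neighbour of $v$. Let $r_j$ be the largest vertex in $[n-3]$ that has fewer than $j$ neighbours smaller than itself. Vertex $1$ has no smaller neighbour, so $r_j$ exists. Also $r_1\le\cdots\le r_b$.

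\begin{observation}
\label{back}
If $v>r_j$, then $r_j\le p_j(v)\le\min\{v-1,n-3\}$.
\end{observation}

\begin{proof}
For $v\le n-3$ the upper bound follows from the maximality of $r_j$. For $v>n-3$ it holds because $v$ has at least $b$ neighbours in $[n-3]$. When $r_j$ was named, $v$ was still available. So $v$ has fewer than $j$ neighbours in $[r_j-1]$, which gives the lower bound.
\end{proof}

\begin{definition}
A set $X$ of vertices \emph{fits} a set $I\subseteq[b]$ if there is a bijection $j\mapsto x_j$ from $I$ to $X$ with $x_j\ge r_j$ for every $j$. A family of $|X|$ paths \emph{matches} $X$ to a set $C$ of the same size if one path starts at each vertex of $X$ and one ends at each vertex of $C$. Paths with no edges are allowed.
\end{definition}

Since the $r_j$ are nondecreasing, the bijection in this definition can always be taken to be the increasing one. The rooted form of Theorem \ref{k3b} is as follows.

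\begin{lemma}
\label{tripods}
Let $0\le i\le n-3$ and let $I,J\subseteq[b]$ be disjoint. Suppose that each of $X,Y,Z\subseteq[i]$ fits $I$, and that $r_j\le s_j\le s_j'\le i$ for each $j\in J$. Then there is a set $C\subseteq[i]$ of size $|I|$ such that the subgraph induced on $[i]$ contains the following paths, all pairwise edge-disjoint:
\begin{itemize}
\item three families matching $X$, $Y$ and $Z$, respectively, to $C$, and
\item a path from $s_j$ to $s_j'$ for each $j\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $i$. If $i=0$, then $I=J=\emptyset$ and there is nothing to prove. For $i\ge1$ we change the data into an instance on $[i-1]$, reserving some edges at the vertex $i$.

Delete from $J$ every $j$ with $s_j=s_j'$. For each remaining $j$ with $s_j'=i$ we have $r_j\le s_j<i$. By Observation \ref{back} we may replace $s_j'$ by $p_j(i)$, reordering the pair if necessary, and we reserve the edge $ip_j(i)$. If $i$ belongs to none of $X,Y,Z$, no other change is needed. Otherwise let $q=\max I$. Removing the largest member from any of $X,Y,Z$ leaves a set that fits $I\setminus\{q\}$. Up to symmetry there are three cases.

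\begin{enumerate}[label=(\arabic*)]
\item $i\in X\cap Y\cap Z$.

Remove $i$ from all three sets and remove $q$ from $I$. The vertex $i$ will be added to $C$, with three trivial paths.

\item $i\in X\cap Y$ and $i\notin Z$.

Let $z=\max Z$, so that $r_q\le z<i$. Remove $i$ from $X$ and $Y$, and remove $z$ from $Z$. Move $q$ from $I$ to $J$, give it the pair of vertices $z,p_q(i)$, and reserve $ip_q(i)$. The vertex $i$ will be added to $C$. Its paths from $X$ and $Y$ are trivial. Its path from $Z$ is the new path from $z$ to $p_q(i)$ followed by the reserved edge.

\item $i\in X$ and $i\notin Y\cup Z$.

Here $r_q\le\max Y<i$, so Observation \ref{back} applies to $p_j(i)$ for every $j\in I$. These $|I|$ vertices are distinct, while $|X\setminus\{i\}|=|I|-1$. Take the largest $j\in I$ with $p_j(i)\notin X$, replace $i$ by $p_j(i)$ in $X$, and reserve $ip_j(i)$.

The new set still fits $I$. For each $k\in I$ with $k\ge j$ it contains $p_k(i)$, which we assign to $k$. Assign its other members, in increasing order, to the members of $I$ below $j$. The $u$th smallest of these other members is at least the $u$th smallest member of the old set $X$, so it satisfies the required inequality.
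\end{enumerate}

The reserved edges have the form $ip_j(i)$ for distinct values of $j$, so they are distinct. Apply the induction hypothesis to the new instance, and extend the appropriate paths to $i$ along the reserved edges. In cases (1) and (2) add $i$ to the set $C$, which lies in $[i-1]$. This gives the required set and paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{k3b}]
Let $X,Y,Z$ be the sets $\{p_1(v),\ldots,p_b(v)\}$ for $v=n-2$, $n-1$ and $n$. By Observation \ref{back} they lie in $[n-3]$ and fit $[b]$. Apply Lemma \ref{tripods} with $i=n-3$, $I=[b]$ and $J=\emptyset$, and extend the three families by the edges $vp_j(v)$. The result is an immersion of $K_{3,b}$ with sides $\{n-2,n-1,n\}$ and $C$.
\end{proof}

\section{Forbidding a rooted graph}
\label{sec-rooted}

We now show that if a graph has a large clique immersion, then the absence of a rooted immersion with few edges is always accompanied by a small edge-cut. This is an edge version of the principle of Robertson and Seymour \cite{RS} that a clique minor can link any roots that are well connected to it. It is important for us that the number of paths may be quadratic in the order of the clique.

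\begin{theorem}
\label{rooted}
Let $h$ be a positive integer, and suppose that $G$ has an immersion of $K_{24h}$ with terminal set $K$. Let $F$ be a graph with $V(F)\subseteq V(G)$ and $|E(F)|\le2h^2$. For $Y\subseteq V(G)$ put
\[
w(Y)=\sum_{v\in Y\cap V(F)}\deg_F(v).
\]
If $G$ has no rooted immersion of $F$, then some $Y\subseteq V(G)$ satisfies $|Y\cap K|\le4h$ and $d(Y)<w(Y)$.
\end{theorem}

\begin{proof}
Assume that there is no such $Y$. We first bring $w(\{v\})$ paths from each vertex $v$ to $K$ while leaving most of the clique unused. We then join these paths in pairs. For distinct $x,y\in K$, let $Q_{xy}$ be the path of the clique immersion between them.

A \emph{configuration} consists of a set of pairs from $K$, called \emph{spent}, and a family $\mathcal P$ of edge-disjoint directed paths that end in $K$, at most $w(\{v\})$ of which start at any vertex $v$. Trivial paths are allowed and may be repeated. Thus $|\mathcal P|\le2|E(F)|\le4h^2$. The \emph{load} of $x\in K$ is the number of paths in $\mathcal P$ that end at $x$. We say that
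\begin{itemize}
\item $x\in K$ is \emph{retired} if it lies in at least $4h$ spent pairs,
\item $x\in K$ is \emph{open} if it is not retired and its load is less than $h$, and
\item a pair $xy$, and also its path $Q_{xy}$, is \emph{live} if it is not spent, neither member is retired, and at least one member is open.
\end{itemize}
Let $\sigma$ be the number of spent pairs and $\rho$ the number of retired vertices. Choose a configuration with $\sigma$ maximum subject to the following conditions, which the empty configuration satisfies.
\begin{enumerate}[label=(\roman*)]
\item Every load is at most $h$, and every retired vertex has load $0$.
\item No path of $\mathcal P$ uses an edge of a live path.
\item $|\mathcal P|\ge\sigma-h\rho$.
\end{enumerate}
We establish two properties of this configuration.

\begin{enumerate}[label=(\arabic*)]
\item At most $4h$ vertices of $K$ are retired, and at most $8h$ are not open. Every vertex of $K$ that is not retired lies in a live pair.

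Counting the members of spent pairs gives $4h\rho\le2\sigma$. So (iii) gives $h\rho\le|\mathcal P|\le4h^2$, and $\rho\le4h$. At most $4h$ vertices have load $h$, so at least $16h$ vertices are open. A vertex that is not retired lies in fewer than $4h$ spent pairs, and therefore forms a live pair with some open vertex.

\item Exactly $w(\{v\})$ paths of $\mathcal P$ start at each vertex $v$.

Suppose that fewer start at $v_0$. Form a digraph $D$ on $V(G)$ from the edges that lie on no live path. Such an edge may be traversed in both directions if $\mathcal P$ does not use it, and otherwise only against its direction in $\mathcal P$. Let $R$ be the set of vertices reachable from $v_0$ in $D$.

Suppose first that $R$ meets no live path. By (1), every vertex of $R\cap K$ is retired. Hence $|R\cap K|\le4h$, and no path of $\mathcal P$ ends in $R$. By the definition of $R$, every edge with exactly one end in $R$ is used by $\mathcal P$ in the direction leaving $R$. So $d(R)$ equals the number of paths that start in $R$. This is less than $w(R)$, contrary to our assumption.

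Thus $R$ contains a vertex $u$ of a live path $Q_{xy}$, where we may assume that $x$ is open. Regard $\mathcal P$ as an integral flow with unit edge capacities. Augment it along a path of $D$ from $v_0$ to $u$, and then along $Q_{xy}$ from $u$ to $x$. Decompose the new flow into paths, discarding any cycles. We obtain a family with one more path starting at $v_0$ and one more ending at $x$, and with all other numbers of starts and ends unchanged. Declare $xy$ spent. If this retires $x$ or $y$, delete the paths that end at each newly retired vertex; there are at most $h$ for each.

Conditions (i) and (iii) still hold. No vertex has become open, so no pair has become live. Among the paths that were live, only $Q_{xy}$ has had edges used. So (ii) also holds, which contradicts the maximality of $\sigma$.
\end{enumerate}

By (2) we can distribute $\mathcal P$ among the edges of $F$ so that each edge $uv$ receives a path from $u$ and a path from $v$. We treat the edges of $F$ one at a time. Let the two paths for $uv$ end at $x$ and $y$, and note that neither is retired. If $x=y$, the union of the two paths contains a path from $u$ to $v$. Otherwise we choose a \emph{middle vertex} $z\in K\setminus\{x,y\}$ and use $Q_{xz}$ and $Q_{zy}$ as well. We require that $z$ is open, that it has been a middle vertex fewer than $h$ times, and that neither $xz$ nor $zy$ is spent or was used for an earlier edge of $F$.

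It remains to see that $z$ exists. At most $8h$ vertices are not open. Fewer than $2h^2$ edges have been treated, so at most $2h-1$ vertices have been a middle vertex $h$ times. Each of $x$ and $y$ lies in at most $4h-1$ spent pairs. Each also lies in at most $3h$ pairs used earlier, namely at most $h$ on account of its load and at most $2h$ as a middle vertex. The number of excluded vertices is therefore at most
\[
2+8h+(2h-1)+2(4h-1)+6h=24h-1<|K|.
\]
All the pairs that we use are live and distinct. By (ii), the resulting paths are edge-disjoint, so they form a rooted immersion of $F$.
\end{proof}

\section{Forbidding a sparse graph}
\label{sec-sparse}

\subsection{Statement of the main theorem}

We prove Theorem \ref{main} in a rooted form, in which the terminals do not depend on $H$.

\begin{theorem}
\label{main-rooted}
Let $t>5000$ and let $G$ have minimum degree at least $t-1$. There are sets $A\subseteq T\subseteq V(G)$ with $|A|=\lfloor t/2500\rfloor$ and $|T|=t$ such that $G$ has a rooted immersion of every graph $H$ on $T$ for which
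\begin{itemize}
\item $|E(H)|\le t^2/10^5$, and
\item $\deg_H(v)\le t/20$ for every $v\in T\setminus A$.
\end{itemize}
\end{theorem}

Fix such $t$ and $G=(V,E)$ until this theorem is proved. By deleting edges for as long as the minimum degree permits, we may assume that every edge has an end of degree exactly $t-1$.

\subsection{Nested edge cuts}

\begin{definition}
A set $X\subseteq V$ is \emph{large} if $|X|\ge t/4$. For $0\le\lambda\le t^2/100$, a \emph{$\lambda$-core} is a set that is inclusion-minimal among the large sets $X$ with $d(X)\le\lambda$.
\end{definition}

Passing to a minimal side of a small cut is a standard step in this subject; see for instance \cite{DY,GLW}. We need the following three properties.

\begin{lemma}
\label{core}
If $X$ is a $\lambda$-core, then:
\begin{enumerate}[label=(\arabic*)]
\item $|X|>3t/4$ and $t-|X|\le4\lambda/(3t)$.
\item Every vertex of $X$ has at least $t/2$ neighbours in $X$.
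\item If $Z\subseteq V$ and $d(Z)\le\lambda/2$, then one of $X\cap Z$ and $X\setminus Z$ has at most $4d(Z)/t$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $X$ has at least $t-|X|$ neighbours outside $X$, so $|X|(t-|X|)\le\lambda$. For $t/4\le|X|\le3t/4$ the left side would be at least $3t^2/16>\lambda$. This gives (1).

Let $v\in X$. By (1) the set $X\setminus\{v\}$ is large, so $d(X\setminus\{v\})>\lambda\ge d(X)$. Hence $v$ has more neighbours inside $X$ than outside. It therefore has at least $(\deg(v)+1)/2\ge t/2$ inside, which is (2).

For (3), we have
\[
d(X\cap Z)+d(X\setminus Z)=d(X)+2e(X\cap Z,X\setminus Z)\le\lambda+2d(Z)\le2\lambda.
\]
By the minimality of $X$, the two sets are not both large. Let $S$ be one that is not. By (2), each vertex of $S$ has at least $t/4$ neighbours in $X\setminus S$, and all of these edges are counted by $d(Z)$. So $|S|\le4d(Z)/t$.
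\end{proof}

Let $m$ be the largest integer with $2^m\le t^2/100$. Put $\lambda_0=0$ and $\lambda_i=2^i$ for $1\le i\le m$. The set $V$ is large and $d(V)=0$, so there is a $\lambda_0$-core. For $i<m$, every $\lambda_i$-core contains a $\lambda_{i+1}$-core. We may therefore fix sets
\[
X_0\supseteq X_1\supseteq\cdots\supseteq X_m
\]
such that each $X_i$ is a $\lambda_i$-core.

\subsection{Choosing the terminals}

A vertex of $A$ may need all of its edges. If one of them crosses a small cut, the path that uses it must be able to come back. So we choose $A$ to be incident with only a small share of each of our nested cuts. The rounding step is the familiar one of Beck and Fiala \cite{BF}.

\begin{lemma}
\label{hubs}
There is a set $A\subseteq X_m$ of $\lfloor t/2500\rfloor$ vertices, each of degree $t-1$, such that $e(A,V\setminus X_i)\le\lambda_i/20$ for $0\le i\le m$.
\end{lemma}

\begin{proof}
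Let $L$ be the set of vertices in $X_m$ of degree $t-1$. Either $L=X_m$, or $L$ contains all the neighbours in $X_m$ of some vertex of $X_m\setminus L$. In both cases Lemma \ref{core} gives $|L|\ge t/2$. Consider the polytope of vectors $\xi\in[0,1]^L$ with
\[
\sum_{v\in L}\xi_v\,e(\{v\},V\setminus X_i)\le\lambda_i/20\qquad(0\le i\le m).
\]
It contains the constant vector $1/20$, since $L\subseteq X_i$ and $d(X_i)\le\lambda_i$. Hence it has an extreme point with coordinate sum at least $t/40$. Apart from $0\le\xi_v\le1$ there are only $m+1$ constraints, so at most $m+1$ coordinates of this point lie strictly between $0$ and $1$. As $t>5000$, we have $m+1\le2\log_2t\le t/100$. So at least $t/40-t/100$ coordinates equal $1$, and any $\lfloor t/2500\rfloor$ of the corresponding vertices will do.
\end{proof}

Fix such a set $A$. Order $V$ so that each of $A,X_m,X_{m-1},\ldots,X_0$ is an initial segment, and let $T$ consist of the first $t$ vertices. Lemma \ref{core}(1) gives
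\begin{equation}
\label{outside}
|T\setminus X_i|=\max\{0,\,t-|X_i|\}\le\frac{4\lambda_i}{3t}\qquad(0\le i\le m).
\end{equation}
The next lemma shows that our control of the nested cuts extends to the other small cuts.

\begin{lemma}
\label{allcuts}
If $Z\subseteq V\setminus A$ satisfies $d(Z)\le t^2/400$ and $|X_m\setminus Z|>t/100$, then
\[
d(Z)\ge2e(A,Z)+\frac{t}{20}|Z\cap T|.
\]
\end{lemma}

\begin{proof}
Put $k=d(Z)$. Since $\lambda_m>t^2/200\ge2k$, there is an index $i$ with $2k\le\lambda_i\le4k$; if $k=0$ we take $i=0$. We have $|X_i\setminus Z|>t/100\ge4k/t$, so Lemma \ref{core}(3) gives $|Z\cap X_i|\le4k/t$. By \eqref{outside},
\[
\frac t{20}|Z\cap T|\le\frac t{20}\left(\frac{4k}t+\frac{16k}{3t}\right)\le\frac k2.
\]
By Lemma \ref{hubs},
\[
e(A,Z)\le|A|\,|Z\cap X_i|+e(A,V\setminus X_i)\le\frac k{625}+\frac k5\le\frac k4.
\]
The lemma follows from these two bounds.
\end{proof}

\subsection{Finishing the proof}

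\begin{proof}[Proof of Theorem \ref{main-rooted}]
Take $A$ and $T$ as above, and let $H$ be as in the statement. Obtain $H^+$ from $H$ by making $A$ a clique, and put $h=\lceil t/400\rceil$. Then
\[
|E(H^+)|\le\frac{t^2}{10^5}+\frac12\left(\frac t{2500}\right)^2\le\frac{t^2}{80000}\le2h^2.
\]
Let $E_0=E(G[A])$. Each member of $E_0$ is an edge of both $G$ and $H^+$, and can serve as its own path. It therefore suffices to find a rooted immersion of $F=H^+-E_0$ in $G'=G-E_0$. Since $H^+$ is simple and has $t$ vertices,
\begin{equation}
\label{hubdeg}
\deg_F(u)\le t-1-\deg_{G[A]}(u)=\deg_{G'}(u)\qquad(u\in A).
\end{equation}
Every vertex of $T\setminus A$ has degree at most $t/20$ in $F$.

By Lemma \ref{core}, the subgraph $G[X_m\setminus A]$ of $G'$ is nonempty and has minimum degree at least
\[
\frac t2-\frac t{2500}\ge0.42t+175\ge7(24h)+7.
\]
By Theorem \ref{glw} it has an immersion of $K_{24h}$, say with terminal set $K$.

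Suppose that $G'$ has no rooted immersion of $F$. With $w$ as in Theorem \ref{rooted}, there is then a set $Y$ such that $|Y\cap K|\le4h$ and
\[
d_{G'}(Y)<w(Y)\le2|E(F)|\le t^2/40000.
\]
Put $B=Y\cap A$ and $Z=Y\setminus A$. The vertices of $B$ have degree $t-1$ in $G$, so
\[
d(Z)\le d_{G'}(Y)+e(B,Z)\le\frac{t^2}{40000}+\frac{t^2}{2500}\le\frac{t^2}{400}.
\]
Also $|X_m\setminus Z|\ge|K\setminus Y|\ge20h>t/100$. Thus Lemma \ref{allcuts} applies, and it gives
\[
d(Z)-2e(B,Z)\ge\frac t{20}|Z\cap T|\ge w(Z).
\]
The set $B$ is independent in $G'$, and no edge of $E_0$ meets $Z$. Using \eqref{hubdeg} we conclude that
\[
d_{G'}(Y)=\sum_{u\in B}\deg_{G'}(u)+d(Z)-2e(B,Z)\ge w(B)+w(Z)=w(Y),
\]
which contradicts the choice of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ have minimum degree at least $t-1$, and put $N=|E(H)|$. Since $G$ has at least $t$ vertices, we may assume that $N\ge1$, and hence that $t>300$.

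If $t\le5000$, then $7(2N)+7\le0.7t+7\le t-1$. So $G$ immerses $K_{2N}$ by Theorem \ref{glw}. At most $2N$ vertices of $H$ are not isolated. Send these to terminals of the clique, and send the isolated vertices to any other vertices of $G$.

If $t>5000$, take $A$ and $T$ from Theorem \ref{main-rooted}. The number of vertices of $H$ with degree greater than $t/20$ is at most $40N/t\le t/2500$. So we can identify $V(H)$ with $T$ in such a way that all of them lie in $A$, and Theorem \ref{main-rooted} gives the immersion.
\end{proof}

\subsection{Corollaries of the main theorem}

\subsubsection*{Colouring graphs with no $K_{\ell,t-\ell}$ immersion}

Theorems \ref{k3b} and \ref{main} apply to every subgraph of a given graph, and $K_{\ell,t-\ell}$ has fewer than $\ell t$ edges. Greedy colouring now gives the stated cases of Conjecture \ref{conj}, even for list colouring.

\begin{corollary}
Let $1\le\ell<t$, and suppose that $\ell=3$ or $t\ge10^5\ell$. Every graph with no $K_{\ell,t-\ell}$ immersion is $(t-2)$-degenerate, and hence has list chromatic number at most $t-1$.
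\end{corollary}

When $t\ge10^5\ell$, the conclusion also holds with the side of size $\ell$ made into a clique, since the forbidden graph still has fewer than $\ell t$ edges.

\subsubsection*{Cliques with bounded congestion}

Minimum degree $t-1$ does not force an immersion of $K_t$. It does force one if each edge may be used a bounded number of times.

\begin{corollary}
If $t\ge50000$ and $G$ has minimum degree at least $t-1$, then $G$ has $t$ vertices that are pairwise joined by paths in such a way that no edge lies on more than $10^5$ of the paths.
\end{corollary}

\begin{proof}
Take $T$ from Theorem \ref{main-rooted}, and partition the edges of the complete graph on $T$ into at most $t$ matchings. Since $\lfloor t/50000\rfloor\ge t/10^5$, these can be arranged in at most $10^5$ groups of at most $\lfloor t/50000\rfloor$ matchings each. The union of a group has at most $t^2/10^5$ edges and maximum degree at most $t/20$. Apply Theorem \ref{main-rooted} to each of these unions.
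\end{proof}

\end{document}
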